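\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ICap}{\mathsf{ICap}}
\newcommand{\SCap}{\mathsf{SCap}}
\newcommand{\CCap}{\mathsf{CCap}}

\title{A Short Proof of the Capacity Theorem for\\
Input-Correlated Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity theorem of Con and Ribeiro equates the information, stationary,
limiting Markov, and coding capacities of \emph{admissible} channels, whose
synchronization errors may depend on the entire input.

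We give a short proof based on a single source: independent codewords of a code
for a memoryless channel, each preceded by a marker. The proof needs only two of
the five original conditions, and it yields dense codes with no further work. We
also show that admissibility must be understood to preserve information
capacity, as the original proof takes for granted. Without this the statement is
false, and our argument proves it in every case in which it is true.
\end{abstract}

\tableofcontents

\section{Introduction}

When a channel deletes or inserts symbols, the receiver cannot tell which part
of the output came from which part of the input. Shannon's coding theorem then
no longer applies directly, and the operational meaning of mutual information
has to be established again. Dobrushin~\cite{Dob67} did this for independent
errors; see~\cite{ChR21} for a survey.

With DNA-based storage in mind, Con and Ribeiro~\cite{CR25} allowed the errors to
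depend on the whole input. They call a channel $Z$ \emph{admissible} if it has
the same information rates as some \emph{well-behaved} channel $Z^\star$, which
roughly means one whose output can be cheaply cut into blocks and reassembled.
Their main theorem~\cite[Theorem~4]{CR25} states that an admissible channel has
equal information, stationary, limiting Markov, and coding capacities:
\begin{equation}\label{eq:main}
  \ICap(Z)=\SCap(Z)=\lim_{m\to\infty}\SCap^{(m)}(Z)=\CCap(Z).
\end{equation}
They prove the three equalities by three different arguments, and they ask
whether their list of conditions can be simplified.

\subsection{Our contributions}

\paragraph{One source for all three equalities.}
We prove the following.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Let $Z$ be admissible with respect to $Z^\star$. Every rate below
$\ICap(Z^\star)$ is achieved over $Z$ both by codes and by stationary ergodic
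Markov sources. Hence \eqref{eq:main} holds if and only if
$\ICap(Z)=\ICap(Z^\star)$.
\end{theorem}

The idea is to code \emph{before} removing the block boundaries. If $Z^\star$ is
applied separately to blocks of a fixed length, the channel is memoryless, so
Shannon's theorem supplies a good code. We send independent random codewords,
each preceded by a marker. Removing the boundaries costs little information, so
this source has small \emph{equivocation}, that is, small entropy of the input
given the output.

Equivocation is the mean of a nonnegative random variable. Because it is a mean,
admissibility carries the bound from $Z^\star$ to $Z$. Because the variable is
nonnegative, Markov's inequality suffices to extract a code for $Z$. Finally,
the markers make a random shift of the same source a Markov process of finite
order.

This removes the three subadditivity arguments of~\cite{CR25}, its comparison of
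information densities through preimage counting, and its Markov approximation
step. Of the five conditions on $Z^\star$, we drop Bounded Output Entropy,
Prefix/Suffix-Partition, and Amortized Preimage Size. The markers also give the
dense codes of~\cite[Theorem~5]{CR25} (Corollary~\ref{cor:dense}).

\paragraph{The meaning of admissibility.}
The identity $\ICap(Z)=\ICap(Z^\star)$ is asserted without argument
in~\cite[Lemma~4]{CR25}. It is immediate if ``the same information rates'' refers
to arbitrary sequences of input distributions, and the concrete channels
of~\cite{CR25} are admissible in this sense. On that reading we obtain
\eqref{eq:main} for every admissible channel. Taken literally, however, the
definition tests only the prefixes of a fixed infinite process, and then
\eqref{eq:main} can fail (Section~\ref{sec:counter}). We work with the literal,
weaker definition, so that our theorem settles both readings.

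\subsection{Related work}

\paragraph{Earlier capacity theorems.}
Dobrushin's theorem was complemented by a strong converse of Ahlswede and
Wolfowitz~\cite{AW71}. It was extended to intersymbol interference by Mao,
Diggavi, and Kannan~\cite{MDK18}, to deletions followed by a finite-state channel
by Li and Tan~\cite{LT21}, and to Markov errors by Morozov and Duman~\cite{MD24}.
The closest works to ours are~\cite{CR25}, which contains the only earlier
argument for admissible channels that we know of, and~\cite{LT21}, on which it
builds. Both obtain codes from Dobrushin's comparison of information densities,
and Markov sources from an approximation argument as in Chen and
Siegel~\cite{CS08}.

\paragraph{Origins of our tools.}
The ingredients below are classical; our contribution is the way they are
combined. Revealing block boundaries to obtain a memoryless channel goes back
to~\cite{Dob67} and underlies the bounds of Fertonani and Duman~\cite{FD10}.
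Markov's inequality is also used in Dobrushin's method, there on a difference of
information densities. Greedy code selection and the random shift are due to
Feinstein~\cite{Fei54,Fei59}. Our marked words form a prefix-synchronized code in
the sense of Gilbert~\cite{Gil60}. Tal, Pfister, Fazeli, and Vardy~\cite{TPFV22}
describe block sources for the deletion channel as hidden Markov processes. Dense
codes for repeat channels were obtained from ergodicity by Pernice, Li, and
Wootters~\cite{PLW22}.

\section{Preliminaries}

\subsection{Notation and channels}

Logarithms are in base $2$, and $x_i^j=(x_i,\dots,x_j)$. The input alphabet
$\Sigma$ has finite size $q$. A \emph{channel} $Z$ assigns to each word
$x\in\Sigma^n$, for each $n$, a random output $Z(x)$ in a countable set. In a
tuple such as $(Z(x),Z(x'))$, the channel uses are independent given the inputs.
When $b$ divides $n$, the \emph{blockwise output} is
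\[
  Z_{[b]}(x)=\bigl(Z(x_1^b),Z(x_{b+1}^{2b}),\dots,Z(x_{n-b+1}^n)\bigr).
\]
Arrows denote Markov chains.

\subsection{Information rates and notions of capacity}

The \emph{information rate} of a process $X=(X_i)_{i\ge1}$ and the
\emph{information capacity} of $Z$ are
\[
  I(X;Z(X))=\liminf_{n\to\infty}\frac{I(X_1^n;Z(X_1^n))}{n},
  \qquad
  \ICap(Z)=\liminf_{n\to\infty}\,\sup_{U}\frac{I(U;Z(U))}{n},
\]
where $U$ ranges over random words of length $n$. The supremum of $I(X;Z(X))$
over stationary ergodic processes is $\SCap(Z)$. Its supremum over stationary
Markov processes of order at most $m$ is $\SCap^{(m)}(Z)$.

A \emph{general source}, as in~\cite{VH94}, consists of one random word of each
length $n$, with no consistency required between lengths. Its information rate
is defined by the same limit inferior.

A code $\mathcal C\subseteq\Sigma^n$ has rate $\frac1n\log|\mathcal C|$. The
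\emph{coding capacity} $\CCap(Z)$ is the supremum of those $R\ge0$ for which
there are codes of every large length $n$, of rate at least $R$, whose average
decoding error over $Z$ tends to $0$. If $U$ is uniform on such a code and the
error is $\eta$, Fano's inequality gives $I(U;Z(U))\ge(1-\eta)Rn-1$. Thus every
channel satisfies
\begin{equation}\label{eq:fano}
  \CCap(Z)\le\ICap(Z).
\end{equation}

\subsection{Two classical coding lemmas}

\begin{lemma}[{Shannon~\cite{Sha48}; see~\cite[Chapter~19]{PW24}}]
\label{lem:shannon}
Consider a memoryless channel with finite input alphabet and countable output
alphabet, on which some input distribution has mutual information greater than
$R>0$. Then there are codes of every large length $t$, with at least $2^{Rt}$
codewords, whose decoding error tends to $0$ as $t\to\infty$.
\end{lemma}

The second lemma is a form of Feinstein's bound~\cite{Fei54} and holds for any
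channel. Its short proof is in Appendix~\ref{app:feinstein}.

\begin{lemma}[Codes from small equivocation]\label{lem:feinstein}
Let $h>0$ and $0<\eps<1/2$. Suppose that a random word $U$ takes each value with
probability at most $p$, and that $H(U\mid Z(U))\le h$. Then the support of $U$
contains a code of size at least $\eps\,2^{-h/\eps}/p$ whose maximal decoding
error over $Z$ is at most $2\eps$.
\end{lemma}

\section{The capacity theorem}

\subsection{Admissible channels}

We keep two of the conditions that~\cite{CR25} imposes on a well-behaved channel.

\begin{definition}[Admissible channel]\label{def:adm}
Let $Z^\star$ be a channel with the following properties, where each Markov
chain is required to hold under some coupling of the outputs involved.
\begin{enumerate}
\item \textbf{Concatenation:} Whenever a random word $U$ is cut at a fixed
  position into $U'U''$, we have
  $U\to(Z^\star(U'),Z^\star(U''))\to Z^\star(U)$.
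\item \textbf{Amortized Block-Partition:} For some sequence $\alpha_b=o(b)$,
  every random word $U$ of length $tb$ admits side information $W$ with
  $H(W)\le t\alpha_b$ and $U\to(Z^\star(U),W)\to Z^\star_{[b]}(U)$.
\end{enumerate}
A channel $Z$ is \emph{admissible with respect to $Z^\star$} if every process has
the same information rate over $Z$ as over $Z^\star$.
\end{definition}

Every channel that is admissible in~\cite{CR25} is admissible in this sense.

\begin{theorem}[Capacity theorem]\label{thm:main}
If $Z$ is admissible with respect to $Z^\star$, then
\begin{equation}\label{eq:chain}
  \ICap(Z^\star)=\SCap(Z)=\lim_{m\to\infty}\SCap^{(m)}(Z)
  \le\CCap(Z)\le\ICap(Z).
\end{equation}
Consequently, \eqref{eq:main} holds if and only if $\ICap(Z)=\ICap(Z^\star)$. In
particular, \eqref{eq:main} holds whenever the equality of information rates in
Definition~\ref{def:adm} includes general sources.
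\end{theorem}

For the last sentence, note that the information capacity of a channel is the
largest information rate of a general source: for each $n$, choose a word within
one bit of the supremum. So only \eqref{eq:chain} needs proof. We construct the
source in Section~\ref{sec:source}, prove the equalities in
Section~\ref{sec:markov}, and obtain codes in Section~\ref{sec:codes}.

Write $I^\star(U)=I(U;Z^\star(U))$ for a random word $U$. The two properties are
used only through the following inequalities.

\begin{lemma}\label{lem:ineq}
Let $U$ be a random word of length $n$.
\begin{enumerate}
\item[(a)] Removing $r$ symbols from either end of $U$ lowers $I^\star$ by at
  most $r\log q$.
\item[(b)] If $b$ divides $n$, then
  $I^\star(U)\ge I(U;Z^\star_{[b]}(U))-n\alpha_b/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U=U'U''$, then Concatenation and the conditional independence of the two
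channel uses give
$I^\star(U)\le I(U;Z^\star(U'),Z^\star(U''))\le I^\star(U')+I^\star(U'')$.
A piece of length $r$ contributes at most $r\log q$, which proves~(a). For~(b),
$I(U;Z^\star_{[b]}(U))\le I(U;Z^\star(U),W)\le I^\star(U)+H(W)$.
\end{proof}

\subsection{A source whose information rate is close to its entropy rate}
\label{sec:source}

Put $C=\ICap(Z^\star)$. By admissibility, no process has information rate above
$C$ over $Z$. Hence
\begin{equation}\label{eq:upper}
  \SCap(Z)\le C\qquad\text{and}\qquad\SCap^{(m)}(Z)\le C\quad\text{for all }m.
\end{equation}
Together with \eqref{eq:fano}, this proves \eqref{eq:chain} when $C=0$. Assume
from now on that $C>0$, so that $q\ge2$. Fix $\eps\in(0,1/2)$ small enough that
$\delta=\eps^2$ satisfies $3\delta<C$.

\paragraph{Blocks.}
Choose a large $b$ and a random word $B$ of length $b$ such that
\[
  \alpha_b\le\delta b
  \qquad\text{and}\qquad
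  I^\star(B)>(C-\delta)b+\log q.
\]
Since $I^\star(B)\le\log q+I(B;Z^\star(B)\mid B_1)$, we can condition $B$ on some
value of its first symbol and still have $I^\star(B)>(C-\delta)b$. Call this
symbol $1$, and call some other symbol $0$. Let $A$ be the set of words of length
$b$ that begin with $1$.

\paragraph{Marked codewords.}
The memoryless channel $a\mapsto Z^\star(a)$ with input alphabet $A$ has capacity
strictly above $(C-\delta)b$. Apply Lemma~\ref{lem:shannon} with a rate between
the two. For large $t$, we get codes in $A^t$ with at least
$2^{(C-\delta)b(t+1)}$ codewords and vanishing error. Put the marker $0^b$ in
front of each codeword. This gives a set $S\subseteq\Sigma^k$, where $k=(t+1)b$.
Let $U$ be uniform on $S$. By Fano's inequality, we can fix $t$ so large that
\begin{equation}\label{eq:inner}
  \rho:=\frac{\log|S|}{k}\ge C-\delta
  \qquad\text{and}\qquad
  H(U\mid Z^\star_{[b]}(U))\le\delta k.
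\end{equation}

\paragraph{The source.}
Let $X$ be the infinite concatenation of independent uniform words from $S$.

\begin{lemma}\label{lem:rate}
For all $n\ge1$ and $0\le v<k$, we have
$I^\star(X_{v+1}^{v+n})\ge(\rho-2\delta)n-2k\log q$.
\end{lemma}

\begin{proof}
Let $s=\lceil(v+n)/k\rceil$. The first $s$ words of $X$, each paired with its
blockwise output, are independent copies of $(U,Z^\star_{[b]}(U))$. By
Lemma~\ref{lem:ineq}(b) and \eqref{eq:inner},
\[
  I^\star(X_1^{sk})\ge s\,I(U;Z^\star_{[b]}(U))-\delta sk
  \ge(\rho-2\delta)sk\ge(\rho-2\delta)n.
\]
We obtain $X_{v+1}^{v+n}$ by removing fewer than $k$ symbols from each end of
$X_1^{sk}$. Now apply Lemma~\ref{lem:ineq}(a).
\end{proof}

\subsection{A random shift of the source is stationary, ergodic, and Markov}
\label{sec:markov}

Let $V$ be uniform on $\{0,\dots,k-1\}$ and independent of $X$, and put
$\overline X_i=X_{V+i}$.

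\begin{lemma}\label{lem:markov}
The process $\overline X$ is stationary, ergodic, and Markov of order at most
$2k$.
\end{lemma}

\begin{proof}
The pair (current word, position in that word) is an irreducible Markov chain on
$S\times\{1,\dots,k\}$. It starts in the uniform distribution, which is
stationary. The symbol $\overline X_i$ is a function of its state, so
$\overline X$ is stationary and ergodic.

The pattern $0^b1$ occurs in $X$ exactly where words begin. Indeed, its $b$ zeros
cover the first position of some length-$b$ block. That block is a marker, since
all other blocks begin with $1$. The first $1$ after that position directly
follows the marker, so the $b$ zeros are the marker itself.

Let $n\ge2k$. The last $2k$ symbols of $\overline X_1^n$ contain this pattern.
They therefore determine $V$, and also the part $w$ already seen (possibly empty)
of the word that contains $\overline X_{n+1}$. The words are independent, so
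given $\overline X_1^n$ that word is uniform among the elements of $S$ with
prefix $w$. Thus the conditional law of $\overline X_{n+1}$ depends only on the
last $2k$ symbols.
\end{proof}

Mutual information is concave in the input distribution, so the bound of
Lemma~\ref{lem:rate} also holds for $I^\star(\overline X_1^n)$. By admissibility,
\[
  I(\overline X;Z(\overline X))=I(\overline X;Z^\star(\overline X))
  \ge\rho-2\delta\ge C-3\delta.
\]
By Lemma~\ref{lem:markov} and \eqref{eq:upper}, the numbers $\SCap(Z)$ and
$\SCap^{(m)}(Z)$ for $m\ge2k$ all lie in $[C-3\delta,C]$. Since $\delta$ can be
arbitrarily small, the two equalities in \eqref{eq:chain} follow.

\subsection{The support of the source contains capacity-achieving codes}
\label{sec:codes}

The word $X_1^n$ has entropy at most $\rho(n+k)$, and it takes each value with
probability at most $p=2^{-\rho(n-k)}$. Admissibility and Lemma~\ref{lem:rate}
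with $v=0$ give $I(X;Z(X))\ge\rho-2\delta$. Hence, for all large $n$,
\[
  H(X_1^n\mid Z(X_1^n))=H(X_1^n)-I(X_1^n;Z(X_1^n))\le3\delta n=3\eps^2n.
\]
By Lemma~\ref{lem:feinstein}, the support of $X_1^n$ contains a code for $Z$ with
maximal error at most $2\eps$ and size at least
\begin{equation}\label{eq:size}
  \eps\,2^{\rho(n-k)-3\eps n}\ge2^{(C-4\eps)n}.
\end{equation}
The last inequality holds for all large $n$ because $\rho\ge C-\eps^2>C-\eps$.

Now fix $0<R<C$, and let $e_n$ be the least average error over $Z$ of a code of
length $n$ and rate at least $R$. By \eqref{eq:size}, $\limsup_ne_n\le2\eps$ for
every sufficiently small $\eps$, so $e_n\to0$. Thus $\CCap(Z)\ge C$. With
\eqref{eq:fano}, this completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
The codes just constructed are automatically dense.

\begin{corollary}[Dense codes]\label{cor:dense}
Let $Z$ have binary input and be admissible with respect to $Z^\star$, with
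$\ICap(Z^\star)>0$. For each $\eta>0$ there is a $k$ such that, for all large
$n$, some code of length $n$ has rate at least $\ICap(Z^\star)-\eta$, has maximal
error at most $\eta$ over $Z$, and has both bit values among any $k$ consecutive
positions of any codeword.
\end{corollary}

\begin{proof}
Take the code in \eqref{eq:size} with $\eps\le\eta/4$. Its codewords lie in the
support of $X_1^n$, so they have $0$ at all positions congruent to $1$ modulo
$k$, and $1$ at all positions congruent to $b+1$.
\end{proof}

In particular, each bit value fills at least a $1/(2k)$ fraction of every window
of length at least $k$. The efficient constructions in~\cite{CR25} need such a
bound only for windows of length linear in $n$.

\section{On the definition of admissibility}\label{sec:counter}

For the intersymbol interference model, for runlength-dependent deletions, and
for trimmed multi-trace versions of the latter, the estimates
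in~\cite[Sections~4.1 and~4.4]{CR25} give
$|I(U;Z(U))-I^\star(U)|=O(\log n)$ uniformly over random words $U$ of length $n$.
The equality of information rates therefore includes general sources, and
Theorem~\ref{thm:main} yields \eqref{eq:main}. Testing only processes is not
enough in general.

\begin{proposition}
There are binary-input channels $Z$ and $Z'$, both admissible under the literal
definition of~\cite{CR25}, with $\SCap(Z)<\CCap(Z)$ and $\CCap(Z')<\ICap(Z')$.
\end{proposition}

\begin{proof}
Let $Z^\star$ always output the empty string. It meets all five conditions
of~\cite{CR25}, with every auxiliary random variable constant. On input
$x\in\{0,1\}^n$, let $Z$ output $x$ if the first $1$ of $x$ is at position
$\lceil\sqrt n\rceil$, and the empty string otherwise.

Fix a process $X$, and let $p_\ell$ be the probability that its first $1$ is at
position $\ell$. Since $\sum_\ell p_\ell\le1$, we have $p_\ell\to0$, and so
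\[
  I(X_1^n;Z(X_1^n))\le H(Z(X_1^n))\le1+n\,p_{\lceil\sqrt n\rceil}=o(n).
\]
Thus $Z$ is admissible with respect to $Z^\star$, and $\SCap(Z)=0$. Yet
$2^{n-\lceil\sqrt n\rceil}$ words of length $n$ pass through $Z$ unchanged, so
$\CCap(Z)=1$.

Let $Z'$ apply $Z$ and then, independently with probability $1/2$, replace the
output by the empty string. By data processing, $Z'$ is also admissible with
respect to $Z^\star$. The uniform distribution on the words above shows that
$\ICap(Z')\ge1/2$. Every code with at least two words has average error at least
$1/4$ over $Z'$, so $\CCap(Z')=0$.
\end{proof}

\begin{thebibliography}{TPFV22}

\bibitem[AW71]{AW71}
R.~Ahlswede and J.~Wolfowitz. Channels without synchronization.
\emph{Adv. Appl. Probab.}, 3(2):383--403, 1971.

\bibitem[ChR21]{ChR21}
M.~Cheraghchi and J.~Ribeiro. An overview of capacity results for synchronization
channels. \emph{IEEE Trans. Inf. Theory}, 67(6), 2021. arXiv:1910.07199.

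\bibitem[CR25]{CR25}
R.~Con and J.~Ribeiro. Channels with input-correlated synchronization errors.
arXiv:2504.14087, 2025.

\bibitem[CS08]{CS08}
J.~Chen and P.~H. Siegel. Markov processes asymptotically achieve the capacity of
finite-state intersymbol interference channels.
\emph{IEEE Trans. Inf. Theory}, 54(3), 2008.

\bibitem[Dob67]{Dob67}
R.~L. Dobrushin. Shannon's theorems for channels with synchronization errors.
\emph{Probl. Peredachi Inf.}, 3(4):18--36, 1967.

\bibitem[FD10]{FD10}
D.~Fertonani and T.~M. Duman. Novel bounds on the capacity of the binary deletion
channel. \emph{IEEE Trans. Inf. Theory}, 56(6), 2010. arXiv:0810.0785.

\bibitem[Fei54]{Fei54}
A.~Feinstein. A new basic theorem of information theory.
\emph{Trans. IRE Prof. Group Inf. Theory}, 4:2--22, 1954.

\bibitem[Fei59]{Fei59}
A.~Feinstein. On the coding theorem and its converse for finite-memory channels.
\emph{Information and Control}, 2(1):25--44, 1959.

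\bibitem[Gil60]{Gil60}
E.~N. Gilbert. Synchronization of binary messages.
\emph{IRE Trans. Inf. Theory}, 6(4):470--477, 1960.

\bibitem[LT21]{LT21}
Y.~Li and V.~Y.~F. Tan. On the capacity of channels with deletions and states.
\emph{IEEE Trans. Inf. Theory}, 67(5), 2021. arXiv:1911.04473.

\bibitem[MD24]{MD24}
R.~Morozov and T.~M. Duman. Channels with Markov synchronization errors:
Information stability and capacity bounds. arXiv:2401.16063, 2024.

\bibitem[MDK18]{MDK18}
W.~Mao, S.~N. Diggavi, and S.~Kannan. Models and information-theoretic bounds for
nanopore sequencing. \emph{IEEE Trans. Inf. Theory}, 64(4), 2018.

\bibitem[PLW22]{PLW22}
F.~Pernice, R.~Li, and M.~Wootters. Efficient capacity-achieving codes for general
repeat channels. In \emph{Proc. IEEE ISIT}, 2022.

\bibitem[PW24]{PW24}
Y.~Polyanskiy and Y.~Wu. \emph{Information Theory: From Coding to Learning}.
Cambridge University Press, 2024.

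\bibitem[Sha48]{Sha48}
C.~E. Shannon. A mathematical theory of communication.
\emph{Bell Syst. Tech. J.}, 27:379--423 and 623--656, 1948.

\bibitem[TPFV22]{TPFV22}
I.~Tal, H.~D. Pfister, A.~Fazeli, and A.~Vardy. Polar codes for the deletion
channel: Weak and strong polarization.
\emph{IEEE Trans. Inf. Theory}, 68(4), 2022. arXiv:1904.13385.

\bibitem[VH94]{VH94}
S.~Verd\'u and T.~S. Han. A general formula for channel capacity.
\emph{IEEE Trans. Inf. Theory}, 40(4):1147--1157, 1994.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:feinstein}}\label{app:feinstein}

Let $Y=Z(U)$. For $u$ in the support of $U$, let $D_u$ be the set of $y$ in the
support of $Y$ with $P_{U|Y}(u\mid y)\ge2^{-h/\eps}$. The variable
$-\log P_{U|Y}(U\mid Y)$ is nonnegative and has mean at most $h$, so Markov's
inequality gives $\Pr[Y\in D_U]\ge1-\eps$. Moreover,
$p\ge\Pr[U=u]\ge2^{-h/\eps}\Pr[Y\in D_u]$ for each $u$.

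Start with $D=\emptyset$. While some $u$ in the support satisfies
$\Pr[Z(u)\in D_u\setminus D]\ge1-2\eps$, add $u$ to the code with decoding region
$D_u\setminus D$, and replace $D$ by $D\cup D_u$. The regions are disjoint, each
codeword has error at most $2\eps$, and no word is chosen twice because
$1-2\eps>0$. When the procedure stops, with $M$ codewords,
\[
  1-\eps\le\Pr[Y\in D_U\setminus D]+\Pr[Y\in D]\le1-2\eps+Mp\,2^{h/\eps}.
\]
Hence $M\ge\eps\,2^{-h/\eps}/p$.\qed

\end{document}
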